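# Faster Quantum Query Algorithms for Ulam Distance and Smoothed Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ulam distance, the edit distance between non-repetitive strings, underlies sublinear algorithms for smoothed edit distance. For strings of length $n$ at distance $R$, Arunachalam, Chen and Gilani recently gave a constant-factor approximation with $\widetilde O(n/R+n^{2/3}/R^{1/3})$ quantum queries. We show the following:

1. Ulam distance can be $(1+\varepsilon)$-approximated with $\widetilde O(\sqrt{n/R}+R^{1/3})$ quantum queries. This is optimal up to logarithmic factors for $R\le n^{3/5}$.
2. It can be $n^{o(1)}$-approximated with $n^{o(1)}\sqrt{n/R}$ queries. This is optimal up to $n^{o(1)}$ factors for every $R$, and is a superpolynomial speedup when $R=n^{1-o(1)}$.
3. Edit distance in the $\sigma$-smoothed model can be $O(\sigma^{-1}\log(2/\sigma))$-approximated with $\widetilde O(\sigma^{-1}(\sqrt{n/R}+R^{1/3}))$ queries.

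The main ingredient is a quantum fingerprint that tolerates insertions and deletions and takes few queries to prepare.

## 1 Introduction

**Classical motivation.** Andoni and Krauthgamer [AK12] showed that edit distance becomes easier after a small random perturbation of the input. Substrings of logarithmic length stop repeating, and the problem reduces to Ulam distance. For words $u,v$ of equal length $g$, write
$$\mathsf{ud}(u,v)=g-\mathrm{LCS}(u,v),$$
where LCS is the length of a longest common subsequence. This is half the insertion–deletion distance, and the usual edit distance satisfies $\mathsf{ud}\le\mathsf{ed}\le2\,\mathsf{ud}$. Andoni and Nguyen [AN10] showed that constant-factor approximation of Ulam distance has classical complexity $\widetilde\Theta(n/R+\sqrt n)$. Naumovitz, Saks and Seshadhri [NSS17] improved the factor to $1+\varepsilon$.

**Quantum motivation.** Le Gall and Seddighin [LS22] gave a quantum $(1+\varepsilon)$-approximation with $\widetilde O(\sqrt n)$ queries. Arunachalam, Chen and Gilani [ACG26] improved on this for $R\gg\sqrt n$, with a constant approximation factor, and deduced a speedup for smoothed edit distance. Their algorithm aligns the strings from left to right, so it retains the classical term $n/R$. We ask whether Grover's rate $\sqrt{n/R}$ is attainable, even though early edits shift all later symbols by an unknown amount.

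### 1.1 Main results

An $\alpha$-approximation of $R$ is a number in $[R,\alpha R]$. We assume $R\ge1$, and the algorithms are not given $R$. Each guarantee on output and query count holds with high probability.

***1. Ulam distance.***

**Theorem 1.1.** *Fix $\varepsilon>0$. Given quantum query access to non-repetitive $A,B\in\Sigma^n$, one can $(1+\varepsilon)$-approximate $R=\mathsf{ud}(A,B)$ with $\widetilde O(\sqrt{n/R}+R^{1/3})$ queries.*

The hidden power of $\log n$ depends on $\varepsilon$. Proposition 3.5 gives the lower bound $\Omega(\sqrt{n/R})$, which matches for $R\le n^{3/5}$.

***2. A superpolynomial speedup.***

**Theorem 1.2.** *For some $\Gamma=2^{O(\sqrt{\log n\log\log n})}$, one can $\Gamma$-approximate $R=\mathsf{ud}(A,B)$ with $\Gamma\sqrt{n/R}$ quantum queries.*

Under the promise $R\ge n/(4\Gamma)$, this is $n^{o(1)}$ queries, whereas randomized algorithms need $n^{1/2-o(1)}$ (Proposition 3.5).

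***3. Smoothed edit distance.***

**Theorem 1.3.** *Let $X,Y\in\Sigma^n$ be a $\sigma$-smoothed instance and $R=\mathsf{ed}(X,Y)$. With high probability over the smoothing, one can compute*

1. *an $O(\sigma^{-1}\log(2/\sigma))$-approximation of $R$ with $\widetilde O(\sigma^{-1}(\sqrt{n/R}+R^{1/3}))$ quantum queries;*
2. *an $n^{o(1)}\sigma^{-1}$-approximation of $R$ with $n^{o(1)}\sigma^{-1}\sqrt{n/R}$ quantum queries.*

*Comparison with prior work.* The table lists the bounds for Ulam distance, omitting logarithmic factors.

| | Factor | Queries | At $R=n^{3/5}$ |
|---|---|---|---|
| Classical [AN10, NSS17] | $1+\varepsilon$ | $n/R+\sqrt n$ | $n^{1/2}$ |
| [LS22] | $1+\varepsilon$ | $\sqrt n$ | $n^{1/2}$ |
| [ACG26] | $O(1)$ | $n/R+n^{2/3}/R^{1/3}$ | $n^{7/15}$ |
| Theorem 1.1 | $1+\varepsilon$ | $\sqrt{n/R}+R^{1/3}$ | $n^{1/5}$ |

Theorem 1.1 is polynomially better than both earlier quantum bounds for every $R=n^c$ with $0<c<1$. At $R=\Theta(n)$ it keeps the exponent $1/3$ and improves the approximation factor.

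For smoothed instances, [ACG26] states a two-sided $O(1/\sigma)$-approximation with $\widetilde O(\sigma^{-1}(n/R+n^{2/3}/R^{1/3}))$ queries. After rescaling, Theorem 1.3(1) has two-sided factor $O(\sqrt{\sigma^{-1}\log(2/\sigma)})$, so it subsumes that result. Like [ACG26], and unlike [LS22], we bound queries only.

*Proof ideas.* We avoid building an alignment. To find where a symbol of $A$ occurs in $B$, we compare quantum fingerprints of the surrounding windows. This is cheap where edits are sparse, and the costly places are rare. Variable-time amplitude estimation then combines these searches.

The fingerprint is a superposition over all shifts of a window, built recursively, with the shift erased at each level. Recursive orbit superposition is due to Friedl, Ivanyos, Magniez, Santha and Sen [FIMSS14], who use it for exact group actions. Representing a string by its shifted substrings is the idea of Ostrovsky and Rabani [OR07]. What is new is a version of orbit superposition that remains stable under edits. Quantum fingerprints originate in [BCWW01], and Montanaro [Mon17] earlier applied hidden-shift methods to pattern matching. We credit the other ingredients where they are used.

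### 1.2 Open questions

1. **Large distances.** We do not prove that the term $R^{1/3}$ is necessary. For $R>n^{3/5}$, the complexity of constant-factor approximation remains open.
2. **Arbitrary strings.** Does Theorem 1.2 extend to worst-case strings with repeated symbols?
3. **Gate complexity.** Can the query-free steps be implemented efficiently?

**AI disclosure.** This paper was written by an AI system. It relies on no experiments or computer calculations.

## 2 Preliminaries

We take $n$ sufficiently large. "With high probability" (w.h.p.) means with failure probability $n^{-c}$ for any desired constant $c$. Throughout, $\ell=\lceil C\log n\rceil$ for a large constant $C$.

We extend each input string to $\mathbb Z$ by placing a new symbol $\#_z$ at every $z\notin[n]$, the same in both strings. An *alignment* of $u$ and $v$ is a set of pairs $(x,y)$ with $u[x]=v[y]$ that is increasing in both coordinates.

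### 2.1 Useful lemmas

For $e:\mathbb Z\to[0,\infty)$, call $x$ *$\rho$-crowded* if $\sum_{x\le i<x+w}e_i>\rho w$ for some $w\ge1$.

**Fact 2.1.** *If $\sum_ie_i=E$, at most $E/\rho$ points are $\rho$-crowded. If $e$ is Boolean and $\rho\le1$, at most $E(1-\rho)/\rho$ of them have $e_x=0$.*

**Proof.** Working from the left, greedily cover the crowded points by disjoint witnessing intervals. An interval of weight $E'$ has length less than $E'/\rho$. In the Boolean case, $E'$ of its points have $e_x=1$. ∎

**Fact 2.2.** *Fix an alignment of $u$ and $v$. Let $u_i$ be a substring of $u$ of length $g$, and let $v_i$ be a substring of $v$ containing exactly the same aligned symbols. Suppose they contain $e_i$ unaligned symbols in total. Then the length-$g$ window starting where $v_i$ starts is at distance at most $e_i$ from $u_i$.*

**Proof.** If $u_i$ and $v_i$ have $a$ and $b$ unaligned symbols, then $|v_i|=g-a+b$. The window omits at most $b$ positions of $v_i$, so it contains at least $g-a-b$ symbols aligned to $u_i$. ∎

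**Theorem 2.3** ([SS17, Theorem 1.2]). *Suppose that a fraction $\mu$ of an array of length $n$ lies outside a longest increasing subsequence. For $\tau\in(0,1)$, a randomized algorithm approximates $\mu$ within a factor $1+\tau$, with probability at least $3/4$, in time $(1/(\mu\tau))^{O(1/\tau)}(\log n)^{O(1)}$.*

### 2.2 Quantum subroutines

**Theorem 2.4** ([BHMT02]). *Let a unitary $W$ accept with probability $p$. Phase estimation on its Grover iterate estimates $\sqrt p$ within $\zeta$, with probability at least $8/\pi^2$, using $W$ and $W^\dagger$ a total of $O(1/\zeta)$ times. If $p>0$ is known, then $O(1/\sqrt p)$ uses prepare the normalized accepted state exactly.*

The next lemma is a form of variable-time amplitude estimation [Amb12, CGJ19]. We prove it in Appendix A.1.

**Lemma 2.5.** *Consider a quantum procedure with $k=O(\log n)$ stages. Stage $i$ makes at most $t_i$ queries and either rejects or continues. Let $p_i$ be the probability of surviving the first $i$ stages. Given a constant $\varepsilon>0$ and numbers $1=q_0\ge q_1\ge\dots\ge q_k\ge n^{-O(1)}$, there is an algorithm making*
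$$\widetilde O\Big(\sum_{i=1}^kt_i\sqrt{q_{i-1}/q_k}\Big)$$
*queries that w.h.p. either aborts or returns $p_k\pm\varepsilon q_k$. If $p_i\le q_i$ for all $i$, then w.h.p. it does not abort.*

### 2.3 Smoothed model

We use the model of [AK12, ACG26], with $|\Sigma|\ge2$. An adversary chooses $X^*,Y^*\in\Sigma^n$ and a longest common subsequence, whose pairs of positions we call *coupled*. Each symbol is independently replaced by a uniform symbol with probability $\sigma$, except that the two positions of a coupled pair are perturbed together. The result $(X,Y)$ is a *$\sigma$-smoothed instance*. We also regard the padding pairs $(z,z)$ as coupled.

## 3 Ulam distance

### 3.1 Quantum fingerprints that tolerate edits

**Lemma 3.1.** *Let $m\ge4$ and $g\le m^h$ be powers of $4$, with $m\le n^{O(1)}$ and $\ell^h\le n$. There is a map $\phi$ from non-repetitive words of length $g$ to real unit vectors with the following properties.*

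1. *If $u,v$ share no symbol, then $\phi(u)\perp\phi(v)$.*
2. *If $u,v$ are windows of one non-repetitive word that start $d$ positions apart, then $\|\phi(u)-\phi(v)\|^2\le8d/g$.*
3. *Always $\|\phi(u)-\phi(v)\|^2\le U\,\mathsf{ud}(u,v)/g$, where $U=m\ell^{3h}$.*
4. *A unitary circuit with at most $\ell^{2h}$ queries prepares $\phi(u)$ with clean workspace, up to error $n^{-c}$ for any desired constant $c$.*

**Proof.** We index words from $0$ and induct on $h$, maintaining the form
$$\phi(u)=\sum_{p_1,\dots,p_t}\eta_{p_1,\dots,p_t}\otimes|u[p_1],\dots,u[p_t]\rangle .$$
Here $t\ge1$, and the vectors $\eta$ have nonnegative entries and do not depend on $u$. Hence $\langle\phi(u),\phi(v)\rangle$ depends only on the set $\{(i,j):u[i]=v[j]\}$. It is nondecreasing in this set and vanishes when the set is empty. This gives property 1.

For $g=1$, take $\phi(u)=|u\rangle$. It suffices to pass from length $g$ to length $G=2kg$, where $4\le2k\le m$, while multiplying $U$ by at most $\ell^3$ and the cost by at most $\ell^2$.

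**Construction.** For $u$ of length $G$ and $0\le t<kg$, put
$$\psi_t=\frac1{\sqrt k}\sum_{i=0}^{k-1}|i\rangle\,\phi\big(u[t+ig,\,t+(i+1)g)\big),\qquad
\Psi_t=\psi_t^{\otimes\ell},\qquad
\Phi(u)=\frac1Z\sum_{t=0}^{kg-1}\Psi_t,$$
where $Z$ normalizes the vector. Then $\langle\Psi_t,\Psi_{t'}\rangle=\kappa(t-t')$ for a function $\kappa\ge0$ that does not depend on $u$ and vanishes when $|t-t'|\ge g$. In particular, $Z$ is a known number and $\Phi$ has the required form.

Let $K=\sum_d\kappa(d)$. By property 2 for $\phi$, we have $\kappa(d)\ge(1-4|d|/g)^\ell\ge1/2$ whenever $|d|\le g/(8\ell)$. Therefore $K\ge g/(16\ell)$, and
$$Z^2=\sum_d(kg-|d|)\kappa(d)\ \ge\ \frac{kgK}2\ \ge\ \frac{kg^2}{32\ell}.\tag{1}$$

**Shifts.** For $d\le kg$, shifting the window by $d$ removes $d$ terms from the sum and adds $d$ others. Each group has squared norm at most $dK$, and the two groups have nonnegative inner product. By (1), the squared distance is at most $2dK/Z^2\le8d/G$. For $d>kg$ this bound is trivial.

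**Edits.** Let $e=\mathsf{ud}(u,v)$. If $e>g$, the squared distance is at most $2\le2me/G$, which suffices. So assume $e\le g$.

Fix an optimal alignment and replace the unaligned symbols of $v$ by new ones. This preserves $e$ and can only increase $\|\Phi(u)-\Phi(v)\|$. Now the two positions of any common symbol differ by at most $e$. Extend $v$ to the right by further new symbols.

Fix $t$, and let $u_i$ be the $i$th block used in $\psi_t(u)$. Cut $v$ into corresponding consecutive pieces $v_i$. Each $v_i$ starts just after the partner of the last aligned symbol preceding $u_i$, or at $0$ if there is none. The starts of $u_i$ and $v_i$ differ by at most $e$, and $\sum_ie_i\le2e$ in the notation of Fact 2.2.

Apply property 3 to $u_i$ and the window starting at $v_i$. Then use property 2 to shift that window back to position $t+ig$. Since $U\ge m$, this gives
$$\|\psi_t(u)-\psi_t(v)\|^2\le\frac1k\sum_i\Big(\frac{2Ue_i}g+\frac{16e}g\Big)\le\frac{(8U+16m)e}G\le\frac{24Ue}G .$$
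Let $\Delta_t=\Psi_t(u)-\Psi_t(v)$. The inequality $1-x^\ell\le\ell(1-x)$ gives $\|\Delta_t\|^2\le24\ell Ue/G$. By property 1, $\Delta_t\perp\Delta_{t'}$ whenever $|t-t'|\ge2g$. Using (1),
$$\|\Phi(u)-\Phi(v)\|^2\le\frac{kg\cdot4g}{Z^2}\max_t\|\Delta_t\|^2\le3072\,\ell^2\,\frac{Ue}G\le\frac{\ell^3Ue}G .$$

**Preparation.** Fix an offset $0\le a<g$. The vectors $\psi_{a+sg}$, for $0\le s<k$, are orthonormal. We first prepare the unit vector
$$\chi_a=\frac1{\sqrt k}\sum_{s=0}^{k-1}\Psi_{a+sg}.$$
With $\ell$ calls to the circuit for $\phi$, prepare $k^{-1/2}\sum_s|s\rangle\Psi_{a+sg}$. To erase $s$, also prepare $\ell$ copies of the reference state
$$\omega=\frac1{\sqrt{2k-1}}\sum_{i=0}^{2k-2}|i\rangle\,\phi\big(u[a+ig,\,a+(i+1)g)\big).$$

For $0\le s'<k$, define a projector $N_{s'}$ on one copy of $\psi$ and one copy of $\omega$. It accepts when the reference index lies in $[s',s'+k)$ and, after $s'$ is subtracted from that index, the two copies are antisymmetric under swapping.

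After this subtraction, the selected part of $\omega$ is $\sqrt{k/(2k-1)}\,\psi_{a+s'g}$. So $N_{s'}$ annihilates $\psi_{a+sg}\otimes\omega$ when $s'=s$, and has expectation at least $1/4$ otherwise. Thus $\Pi_{s'}=(I-N_{s'})^{\otimes\ell}$ fixes $\Psi_{a+sg}\otimes\omega^{\otimes\ell}$ when $s'=s$. Otherwise it maps this vector to one of norm at most $(3/4)^{\ell/2}$.

For each $s'$ in turn, subtract $s'$ modulo $k$ from the register holding $s$, controlled on $\Pi_{s'}$. This takes no queries and resets the register to $0$, with total error at most $\zeta=2m^{3/2}(3/4)^{\ell/2}$. Uncomputing the references leaves $\chi_a$, after $3\ell$ calls in all.

Now perform this on a uniform superposition of offsets $a$, and accept if the offset register is still in the uniform state. The accepted component is
$$\frac1g\sum_a\chi_a=\frac{Z}{g\sqrt k}\,\Phi(u).$$
Its norm is known, and is at least $(32\ell)^{-1/2}$ by (1). Exact amplitude amplification therefore prepares $\Phi(u)$ with $O(\ell^{3/2})\le\ell^2$ calls.

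Finally, a circuit whose output is within $\zeta$ of a target is within operator norm $\zeta$ of a unitary that prepares the target exactly. The errors at successive levels thus satisfy $\zeta_j\le\ell^2(\zeta_{j-1}+\zeta)$. Hence $\zeta_h\le h\ell^{2h}\zeta\le n^{-c}$ for large $C$. ∎

Our algorithms prepare polynomially many fingerprints, so we treat the preparation as exact from now on.

### 3.2 A collision test for quantum states

Measuring a stored fingerprint can disturb it, so ordinary collision finding does not apply directly. We combine the algorithm of Brassard, Høyer and Tapp [BHT98] with the spectral argument behind the quantum OR lemma [HLM17] and its fast version [BKL+19].

**Lemma 3.2.** *Let $\alpha_1,\dots,\alpha_a$ and $\beta_1,\dots,\beta_b$ be pure states, with $a\le b$. Suppose each can be prepared with $D$ queries, controlled on its index. Let $\Pi$ be a known projector, and put $p_{ij}=\|\Pi(\alpha_i\otimes\beta_j)\|^2$. For $\gamma\in(0,1]$, the following cases can be distinguished w.h.p. with $\widetilde O(Db^{1/3}/\gamma)$ queries:*

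- *Yes: the pairs $(i,j)$ with $p_{ij}\ge1-10^{-4}$ contain a matching of size at least $\gamma b$.*
- *No: $\sum_{i,j}p_{ij}\le10^{-4}\gamma b$.*

**Proof.** Choose a uniform $S\subseteq[a]$ of size $s=\min\{a,\lceil400b^{1/3}/\gamma\rceil\}$. Put $\lambda=s/a$ and $\theta=\lambda\gamma/400$, and prepare $\Omega=\bigotimes_{i\in S}\alpha_i$.

Let $\Pi_i$ denote $\Pi$ acting on the $i$th stored state and on one further register that will hold a state $\beta_j$. Define
$$H=\sum_{i\in S}\Pi_i,\qquad E=H(I+H)^{-1},\qquad \Lambda=\frac1b\sum_j(I\otimes\beta_j)^\dagger E\,(I\otimes\beta_j).$$
Then $0\preceq E\preceq I$ and $E\preceq H$. Since $x/(1+x)$ is operator monotone, also $E\succeq\Pi_i/2$ for each $i\in S$.

Let $V$ prepare $b^{-1/2}\sum_j|j\rangle\beta_j$ in a work register and then perform the measurement $\{E,I-E\}$ coherently. This costs $D$ queries. Run amplitude estimation for $V$ on $\Omega\otimes|0\rangle$, but reflect only the work register about $|0\rangle$.

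Let $P_0$ project the work register onto $|0\rangle$, and let $P_1$ be the accepting projector conjugated by $V$. Then $P_0P_1P_0=\Lambda\otimes|0\rangle\langle0|$. By Jordan's lemma, an orthonormal eigenbasis of $\Lambda$ generates mutually orthogonal invariant subspaces. On the subspace with eigenvalue $\mu$, our iterate is the ordinary Grover iterate for probability $\mu$. So the procedure behaves as if it drew $\mu$ from the spectral distribution of $\Lambda$ in the state $\Omega$ and then estimated $\mu$. With $O(\theta^{-1/2})$ iterations it distinguishes $\mu\ge\theta$ from $\mu\le\theta/2$.

In the No case, $E\preceq H$ gives $\mathbb E\mu\le10^{-4}\lambda\gamma$, where the expectation includes the choice of $S$. Hence $\Pr[\mu>\theta/2]\le0.08$.

In the Yes case, let $q$ count the matching pairs with $i\in S$. Chebyshev's inequality gives $q\ge\lambda\gamma b/2$ with probability at least $0.99$; if $s=a$, this is certain. For each such pair, $\Omega\otimes\beta_j$ has squared overlap at least $1-10^{-4}$ with a unit vector in the range of $\Pi_i$. The projectors onto these two vectors differ by at most $0.01$ in norm, so
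$$\Lambda\succeq\frac q{2b}\big(|\Omega\rangle\langle\Omega|-0.01I\big).$$
Let $v$ be the projection of $\Omega$ onto the eigenspaces of $\Lambda$ with eigenvalue below $\theta$. Then
$$\theta\|v\|^2\ \ge\ \langle v,\Lambda v\rangle\ \ge\ \frac q{2b}\big(\|v\|^4-0.01\|v\|^2\big).$$
Thus $\Pr[\mu<\theta]=\|v\|^2\le0.01+2b\theta/q\le0.02$.

One run is correct with probability above $2/3$ and costs $O(D(s+\theta^{-1/2}))=O(Db^{1/3}/\gamma)$. We take the majority of $O(\log n)$ runs. ∎

### 3.3 Locating a symbol

Let $A,B$ be non-repetitive strings indexed by $\mathbb Z$, and fix an alignment that leaves at most $E$ positions of each unaligned. Call an aligned pair $(x,y)$ *$\rho$-clean* if neither $x$ nor $y$ is $\rho$-crowded for the indicator of unaligned positions in its string. By Fact 2.1,
$$\#\{\text{aligned pairs that are not }\rho\text{-clean}\}\le2E(1-\rho)/\rho.\tag{2}$$

A *locator* takes $x$ and a radius $r=O(n)$. It returns either $\bot$ or a position $y$ for which it has checked that $A[x]=B[y]$.

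**Lemma 3.3.** *There are locators that return $y$ w.h.p. whenever $|x-y|\le r$ and the pair $(x,y)$ is $\rho$-clean, with the following parameters.*

*(a) For $m,h,U$ as in Lemma 3.1: $\rho=1/(768U)$, with $\widetilde O\big(\ell^{2h}(1+r/m^h)^{1/3}\big)$ queries.*

*(b) For any constant $\gamma\in(0,1)$: $\rho=1-\gamma$, with $\widetilde O(r^{1/3})$ queries.*

**Proof.** Both locators use the same *descent*. For $w$ a power of $4$, a *$w$-cell* is an interval $[z,z+w)$ with $w\mid z$. Suppose that for each $w\le4r$ we have a test that w.h.p. accepts the cell containing $y$, and w.h.p. rejects each cell outside some set of $K=O(1)$ cells.

Start with the least $w\ge r$ and the cells meeting $[x-r,x+r]$. Test the current cells and replace each accepted cell by its four subcells. Give up if more than $K$ are accepted. After $O(\log n)$ tests, at most $K$ positions remain, and w.h.p. they include $y$. We check these directly. It remains to give the tests.

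**(a)** Put $g=\min\{w,m^h\}$, $a=w/g$ and $\tau=\max\{1,g/1024\}$. Apply Lemma 3.2 to the following lists, using $\ell$ copies of each fingerprint:

- the fingerprints of the $a$ consecutive length-$g$ blocks of $A[x,x+w)$;
- the fingerprints of the length-$g$ windows of $B$ that start at multiples of $\tau$ in $[z,z+3w)$.

The second list has length $b=\Theta(a)$, and we take $\gamma=a/(2b)$. The projector $\Pi$ accepts if at most $\ell/8$ of the $\ell$ pairs are antisymmetric. Two fingerprints with inner product $\xi$ are antisymmetric with probability $(1-\xi^2)/2$. So $\Pi$ accepts w.h.p. if $\xi^2\ge0.96$, and rejects w.h.p. if $\xi^2\le1/2$.

Suppose $y\in[z,z+w)$. The interval $[y,y+2w)$ has at least $w$ aligned positions, so it contains the partners of all aligned positions in $[x,x+w)$. Starting at $y$, cut it into pieces corresponding to the blocks, as in Fact 2.2. Cleanliness gives $\sum_ie_i\le3\rho w$, so at least half the blocks have $e_i\le6\rho g$.

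For such a block, property 3 gives a window of $B$ whose fingerprint is at squared distance at most $1/128$. Rounding its start down to a multiple of $\tau$ moves that fingerprint by squared distance at most $1/128$, by property 2. The combined squared distance is at most $1/32$, so $\xi^2\ge0.96$. The block fingerprints are orthonormal, so different blocks receive different windows. This is the Yes case.

For soundness, consider the windows whose starts lie in one residue class modulo $g$. Their fingerprints are orthonormal, so at most one has $\xi^2>1/2$ with a given block. There are at most $1024$ relevant classes, and each window is listed for three cells. Over all cells, at most $3072a$ pairs therefore have $\xi^2>1/2$. Every other pair has negligible $p_{ij}$, so all but $O(1)$ cells satisfy the No condition.

**(b)** Use the symbols of $A[x,x+w)$ and of $B[z,z+2w)$ as the two lists, and let $\Pi$ test equality. Suppose $y\in[z,z+w)$. The first $\lceil\gamma w\rceil$ aligned pairs from $(x,y)$ onward lie in both lists, giving the Yes case with parameter $\gamma/2$. Over all cells there are at most $2w$ equal pairs, so all but $O(1/\gamma)$ cells satisfy the No condition. ∎

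### 3.4 A local estimator

Let $f:[n]\to[n]\cup\{\bot\}$ be injective where it is defined, that is, where $f\ne\bot$. Let $\operatorname{loss}(f)$ be $n$ minus the length of a longest increasing subsequence of its defined values. If $f(x)$ is the position of $A[x]$ in $B$, then $\operatorname{loss}(f)=\mathsf{ud}(A,B)$.

We need an estimator that usually stops after a few nearly uniform queries.

**Lemma 3.4.** *For every fixed $\varepsilon>0$, there is a randomized algorithm that makes $\widetilde O(1)$ queries to $f$ and outputs a bit, with the following properties.*

1. *Before querying, it draws a set $T$ of $\widetilde O(1)$ positions. Each position belongs to $T$ with probability $\widetilde O(1/n)$.*
2. *If $f$ is defined and increasing on $T$, it outputs $0$.*
3. *It outputs $1$ with probability $(1\pm\varepsilon)\operatorname{loss}(f)/n$.*

The proof is in Appendix A.2. It combines the spot checks of [EKK+00] with Theorem 2.3. As in [AN10, NSS17], the input is split into pieces whose distances nearly add up.

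### 3.5 Putting everything together

Fix a longest common subsequence of $A$ and $B$, extended by the padding pairs. It leaves $R$ positions of each string unaligned, and its pairs satisfy $|x-y|\le R$.

**Proof of Theorem 1.1.** We work with a sufficiently small constant $\varepsilon$ and rescale at the end.

**A fixed guess $r$.** Let $m_1>\dots>m_k=4$ be consecutive powers of $4$, where $m_1$ is the least one that is at least $\max\{4,\sqrt r\}$. Let $\mathcal L_i$ be locator (a) with $m=m_i$ and $h=2$. Let $\mathcal L_{k+1}$ be locator (b) with $\gamma=\varepsilon$.

For the analysis, imagine running all these locators independently at each $x\in[n]$. Let $f(x)$ be the position found, or $\bot$ if none is found. Locators never return a false match, so always $\operatorname{loss}(f)\ge R$. If $R\le r$, then (2) applied to $\mathcal L_{k+1}$ gives $\mathbb E\operatorname{loss}(f)\le(1+O(\varepsilon))R$.

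We simulate one run of Lemma 3.4 on this random $f$, remembering all answers within the run. First draw $T$, and then proceed in stages.

- **Stage $i\le k$.** Run $\mathcal L_i$ on the positions of $T$ that are not yet located. Reject if all of $T$ is located and the values are increasing.
- **Stage $k+1$.** Finish the run, evaluating $f$ as needed with the locators not yet tried. Reject if the output is $0$.

By property 2 of Lemma 3.4, early rejection does not change the output. Hence the probability $p$ of surviving all stages satisfies
$$np\ge(1-\varepsilon)R\ \text{ always},\qquad np\le(1+O(\varepsilon))R\ \text{ if }R\le r.\tag{3}$$
Only this single-run probability matters, so different runs need not see the same $f$.

Suppose $R\le r$. Survival of stage $i\le k$ requires either a locator error or a position of $T$ outside the pairs that are clean for $\mathcal L_i$. By (2), there are $\widetilde O(m_ir)$ such positions. So we may apply Lemma 2.5 with
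$$q_i=\min\{1,\widetilde O(m_ir/n)\}\quad(1\le i\le k),\qquad q_{k+1}=\min\{1,2r/n\}.$$

Stage 1 costs $\widetilde O(1)$ and contributes $\widetilde O(1+\sqrt{n/r})$. Stage $i$, for $2\le i\le k$, contributes
$$\widetilde O\big((r/m_i^2)^{1/3}\sqrt{m_{i-1}}\big)=\widetilde O(r^{1/3}m_i^{-1/6}).$$
The last stage costs $\widetilde O(r^{1/3})$, and $q_k/q_{k+1}=\widetilde O(1)$. Thus $\widetilde O(\sqrt{n/r}+r^{1/3})$ queries give either an abort or an estimate $\widehat R=np\pm2\varepsilon r$. There is no abort if $R\le r$.

**Removing the guess.** Try the powers of two $r\le6n$ in increasing order of $\sqrt{n/r}+r^{1/3}$. Stop when $r/8\le\widehat R\le r/2$.

If we stop, the first part of (3) implies $R\le r$. Both parts then give $\widehat R=R\pm O(\varepsilon r)$, and so $\widehat R=(1\pm O(\varepsilon))R$. The power of two in $[3R,6R)$ meets the stopping condition, and every earlier guess has no larger cost bound. There are $O(\log n)$ guesses, which proves the theorem. ∎

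**Proof of Theorem 1.2.** Let $h=\lceil\sqrt{\log n/\log\log n}\,\rceil$, and let $m$ be the least power of $4$ with $m^h\ge n$. Define $f$ using only locator (a), with $r=n$. Both $U$ and the cost of this locator are $2^{O(\sqrt{\log n\log\log n})}$. By (2),
$$R\le\mathbb E\operatorname{loss}(f)\le O(U)R.$$
Lemma 3.4 with $\varepsilon=1/2$ accepts with probability $p=\Theta(\mathbb E\operatorname{loss}(f)/n)$. Amplitude estimation with successively doubled precision finds $p$ within a constant factor, using $\widetilde O(1/\sqrt p)=\widetilde O(\sqrt{n/R})$ runs. A constant multiple of $n$ times this estimate is an $O(U)$-approximation. ∎

### 3.6 Lower bounds

Both bounds below follow from standard arguments.

**Proposition 3.5.**

1. *For $1\le R<n/\alpha$, quantum $\alpha$-approximation of Ulam distance needs $\Omega(\sqrt{n/(\alpha R)})$ queries on some input at distance $R$.*
2. *For $\alpha\le n/4$, randomized $\alpha$-approximation needs $\Omega(\sqrt{n/\alpha})$ queries, even under the promise $R\ge n/(4\alpha)$.*

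**Proof.** For part 1, let $A[i]=i$ and $B[i]=i+nz_i$, where $z\in\{0,1\}^n$. Then $\mathsf{ud}(A,B)=|z|$. Suppose that $t$ queries suffice at distance $R$. Stop the algorithm after $t$ queries and treat a timeout as a large distance. This distinguishes weight $R$ from weight $\lfloor\alpha R\rfloor+1$. Distinguishing two weights that differ by $\Delta$ takes $\Omega(\sqrt{n/\Delta})$ quantum queries [NW99], and here $\Delta\le\alpha R$.

For part 2, we use the random shift of [BEK+03]. Let $A$ be a random non-repetitive word over $2n$ symbols, and put $S=\lfloor n/(2\alpha)\rfloor$. In the first case, $B$ is a random non-repetitive word disjoint from $A$. In the second, $B$ is $A$ shifted by a uniform $s\in[S,2S)$ and completed with random unused symbols. The distances are $n$ and $s<n/\alpha$. The two cases look identical until a symbol is seen twice, which happens within $q$ queries with probability at most $q^2/S$. ∎

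## 4 Edit distance in the smoothed model

We use the separation phenomenon of [AK12], and give a direct reduction suited to our locators. Put
$$L=\lceil C\sigma^{-1}\log n\rceil,\qquad\delta=\frac{c_0\,\sigma}{\log(2/\sigma)}\le\frac14,$$
where $c_0$ is a small constant. If $L>n$, we read the whole input, so assume $L\le n$. Define blocks $P_i=X[iL,(i+1)L)$ and the *gram strings*
$$A[x]=X[x,x+3L),\qquad B[y]=Y[y,y+3L).$$
A query to $A$ or $B$ costs $O(L)$ queries to the input.

### 4.1 Structure of smoothed instances

**Lemma 4.1.** *W.h.p. over the smoothing, $A$ and $B$ are non-repetitive, and every edit script of cost at most $\delta L$ from a block $P_i$ to a substring of $Y$ copies more than $L/2$ coupled pairs.*

**Proof.** Treat each coupled pair as one variable, so that all variables are independent. Two distinct variables are equal with probability at most $1-\sigma/2$. From any $q$ such equalities in which each variable appears at most twice, we can choose $q/3$ on disjoint variables. So they all hold with probability at most $e^{-\sigma q/6}$.

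A repeated gram imposes $3L$ such equalities, and a union bound excludes it.

A script of cost at most $\delta L$ copies at least $3L/4$ pairs. If at most $L/2$ are coupled, it imposes at least $L/4$ such equalities, which hold with probability at most $e^{-\sigma L/24}$. We need only consider blocks and substrings meeting $[n]$, since padding symbols are copied only along coupled pairs. There are $O(n^2)$ choices of starting positions and at most $2L(6e/\delta)^{\delta L}$ patterns of operations. For small $c_0$, we have $\delta\ln(6e/\delta)\le\sigma/48$. A union bound completes the proof. ∎

We condition on this event. In particular, any two such scripts for the same block share a coupled pair.

Cut $Y$ into pieces $Q_i$ along an optimal script from $X$ to $Y$. Then $e_i=\mathsf{ed}(P_i,Q_i)$ satisfies $\sum_ie_i=R$. Define
$$c_i=\min\Big\{\delta L,\ \min_{V\text{ a substring of }Y}\mathsf{ed}(P_iP_{i+1},V)\Big\}.$$

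**Lemma 4.2.** $\sum_ic_i\ge\delta R/4$.

**Proof.** Call $i$ *light* if $c_i<\delta L$, and fix an optimal script for each light $i$. In every block $P_i$, choose a coupled pair $p_i$ that is copied by the scripts of all light indices among $i-1$ and $i$. Lemma 4.1 makes this possible. If neither index is light, choose any position of the block as a marker.

For each light $i$, keep the copied pairs of its script from $p_i$ to $p_{i+1}$. Coupled pairs are increasing, so the kept pairs form an alignment. Between $p_i$ and $p_{i+1}$, it misses at most $c_i$ positions of $X$ if $i$ is light, and at most $2L=2c_i/\delta$ otherwise. Hence $R\le2\,\mathsf{ud}(X,Y)\le(4/\delta)\sum_ic_i$. ∎

### 4.2 Quantum algorithm for smoothed edit distance

**Lemma 4.3.** *Given $i$ and $r$, one can compute $\widehat c_i\in[c_i,\delta L]$ with $\widetilde O(Lr^{1/3})$ queries. If $R\le r$, then $\sum_i\mathbb E\widehat c_i\le5R$, where the sum is over those $i$ for which $P_iP_{i+1}$ meets $[n]$.*

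**Proof.** We apply the descent from Lemma 3.3 to block indices. The target is the index $y$ of the length-$L$ block of $Y$ in which $Q_i$ starts. If $R\le r$, then $|y-i|\le r/L+1$.

To test a cell $[z,z+w)$, apply Lemma 3.2 to the blocks $P_i,\dots,P_{i+w-1}$ and the windows $Y[jL,(j+3)L)$ for $z\le j<z+3w$. A pair is accepted if the block is within edit distance $\delta L$ of a substring of the window. By Lemma 4.1, any two such occurrences of a block overlap. So each block is accepted with $O(1)$ windows, and all but $O(1)$ cells satisfy the No condition.

Suppose that $i$ is not $(\delta L/2)$-crowded for $(e_j)$ and that the cell contains $y$. At least half of the $w$ blocks have $e_j\le\delta L$. Their pieces $Q_j$ have lengths in $[3L/4,5L/4]$ and start in blocks with indices in $[z,z+3w)$. At most two of them start in the same block. This gives a matching of size at least $w/4$, which is the Yes case with $\gamma=1/12$.

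For each final candidate $y'$, read $Y[y'L,(y'+4)L)$. Let $\widehat c_i$ be the least distance from $P_iP_{i+1}$ to a substring of one of these windows, capped at $\delta L$. If there is no candidate, let $\widehat c_i=\delta L$.

For uncrowded $i$, w.h.p. one of the windows contains $Q_iQ_{i+1}$, so $\widehat c_i\le e_i+e_{i+1}$. By Fact 2.1, at most $2R/(\delta L)$ indices are crowded. The expected sum is therefore at most $4R+o(1)$. ∎

**Proof of Theorem 1.3.** The optimal script induces an alignment of the gram strings $A,B$. It leaves at most $3LR$ positions of each unaligned, and its pairs satisfy $|x-y|\le R$.

**Part 1.** Fix a guess $r$. Let $N=\Theta(n/L)$ be the number of indices $i$ for which $P_iP_{i+1}$ meets $[n]$. Choose such an $i$ uniformly, and choose $x$ uniformly in $[(i-1)L,iL)$. The gram $A[x]$ contains $P_iP_{i+1}$.

In stages $1,\dots,k$, run the locators $\mathcal L_1,\dots,\mathcal L_k$ of Section 3.5 at $x$. Reject as soon as one succeeds, since success certifies $c_i=0$. In the last stage, compute $\widehat c_i$ and survive with probability $\widehat c_i/(\delta L)$.

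By Lemma 4.2, the overall survival probability always satisfies $p\ge R/(4LN)$. If $R\le r$, Lemma 4.3 gives
$$p\le q:=\min\{1,\,5r/(\delta LN)\}.$$
In that case, (2) bounds the probability of surviving stage $j$ by $\min\{1,\widetilde O(m_jLr/n)\}$. This is $\widetilde O(m_jq)$, because $L=\widetilde O(1/\delta)$.

The calculation in Section 3.5 now applies, with every stage cost multiplied by $O(L)$. Lemma 2.5 aborts or estimates $p$ within $q/2$, using
$$\widetilde O\Big(L\big(\sqrt{\delta n/r}+r^{1/3}\big)\Big)\tag{4}$$
queries. Say that $r$ *passes* if there is no abort and the estimate is at most $2q$. W.h.p., $r$ passes if $R\le r$, and passing implies $R\le60r/\delta$.

Start at the power of two $r\in[1,2n]$ that minimizes (4). If it fails, keep doubling until a guess passes. If it passes, keep halving until a guess fails or $r=1$. We obtain a passing $r$ such that $r/2$ fails or $r=1$. Thus $\delta R/60\le r<2R$, and $60r/\delta$ is a $(120/\delta)$-approximation.

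The expression in (4) is convex in $\log r$. So each guess tried costs at most a constant times the bound at the final $r$, which is $\widetilde O(L(\sqrt{n/R}+R^{1/3}))$.

**Part 2.** Let $A',B'$ be the restrictions of $A,B$ to $[n]$. A common subsequence of grams gives a common subsequence of their first symbols. Together with the induced alignment, this shows $R/2\le\mathsf{ud}(A',B')\le3LR$. Apply Theorem 1.2 to $A',B'$ and double the answer. ∎

## A Missing proofs

### A.1 Proof of Lemma 2.5

Round each $q_i$ up to a power of $1/9$, and put $J=\log_9(1/q_k)=O(\log n)$. Let $\varepsilon'$ be a small constant multiple of $\varepsilon$, and set $a_0=\sqrt{\varepsilon'/(J+1)}$. We defer all measurements.

Begin with a qubit that is *alive* with amplitude $a_0$. Append the stages in order, marking rejected branches as not alive. After stage $i$, perform $\log_9(q_{i-1}/q_i)$ *triplings*. A tripling replaces the whole circuit built so far by that circuit followed by one Grover iteration for being alive. It uses the circuit three times, and multiplies the alive component by $3-4a^2$, where $a$ is its norm. The final circuit costs $\sum_it_i\sqrt{q_{i-1}/q_k}$ queries.

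Estimate the alive amplitude of each of the $O(\log n)$ intermediate circuits, and of the final one, within $\varepsilon'a_0$. Abort if any estimate exceeds $2a_0$. This multiplies the cost by $\widetilde O(1)$.

If $p_i\le q_i$ for all $i$, every amplitude after stage $i$ and before stage $i+1$ is at most $a_0\sqrt{p_i/q_i}\le a_0$. So w.h.p. there is no abort.

If there is no abort, then w.h.p. all amplitudes are at most $3a_0$. The final amplitude is then
$$a_0\sqrt{p_k/q_k}\,\big(1-O(Ja_0^2)\big)=a_0\sqrt{p_k/q_k}\,\big(1-O(\varepsilon')\big).$$
Hence $p_k/q_k=O(1)$, and our estimate determines this ratio within $O(\varepsilon')$. ∎

### A.2 Proof of Lemma 3.4

For an interval $I$, let $\operatorname{loss}(I)$ be the loss of $f$ restricted to $I$, and put $\mu_I=\operatorname{loss}(I)/|I|$. Cutting $I$ into $I_1,I_2$ gives $\operatorname{loss}(I)\ge\operatorname{loss}(I_1)+\operatorname{loss}(I_2)$. Call the cut *exact* if equality holds.

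**Most cuts are exact.** Fix a longest increasing subsequence $\mathcal C$ of $I$. Exclude a cut if some subinterval with one end at the cut has more than half its points outside $\mathcal C$. Fact 2.1, applied in both directions, shows that at most $4\operatorname{loss}(I)$ cuts are excluded.

Consider any other cut, and an increasing subsequence $\mathcal C'$ of $I_1$. Up to its last common point with $\mathcal C$, the sequence $\mathcal C'$ is no longer than $\mathcal C$, by the optimality of $\mathcal C$. In the rest of $I_1$, it avoids $\mathcal C$, which occupies at least half the positions. So $|\mathcal C'|\le|\mathcal C\cap I_1|$. The same argument applies to $I_2$, and the cut is exact.

**Spot checks.** A *check* on $I$ chooses $y\in I$, then $j\in\{0,\dots,\lceil\log_2n\rceil\}$, then $d\in[-2^j,2^j]$, all uniformly. It sets $z=y+d$ if this lies in $I$, and $z=y$ otherwise. It finds a *violation* if $f(y)$ or $f(z)$ is undefined, or if they are out of order.

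Each position is selected with probability at most $3/|I|$. A violation involves a point outside $\mathcal C$, so it has probability at most $3\mu_I$.

Conversely, call $y$ *safe* if $f(y)$ is defined and, for every $j$, at most $2^j/4$ points of $I$ within distance $2^j$ form a violation with $y$. Let $y<y'$ be safe, and take the least $j$ with $2^j\ge y'-y$. The interval $[y,y']$ has more than $2^j/2$ points, so one of them forms a violation with neither. Hence $f(y)<f(y')$. It follows that at least $\operatorname{loss}(I)$ points are unsafe, and a check finds a violation with probability $\Omega(\mu_I/\log n)$.

**A random partition.** Starting from $[n]$, recursively cut each interval until only singletons remain. Choose each cut uniformly among those that leave at least a quarter of the interval on each side. At least $|I|/3$ cuts are available, so a cut is inexact with probability at most $12\mu_I$. The resulting tree has $H=O(\log n)$ levels.

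Perform $M$ independent checks at each node, and *flag* the node if any finds a violation. Let $\mathcal F$ be the set of flagged nodes with no flagged ancestor. An unflagged singleton has loss $0$. So $\operatorname{loss}(f)-\sum_{I\in\mathcal F}\operatorname{loss}(I)$ is the total decrease in loss over the cuts of nodes that are unflagged and have no flagged ancestor. The expected decrease at such a node $I$ is at most
$$\operatorname{loss}(I)\cdot12\mu_I\,e^{-\Omega(M\mu_I/\log n)}=O\big(\operatorname{loss}(I)\log n/M\big).$$
The losses in one level sum to at most $\operatorname{loss}(f)$. Taking $M=O(\varepsilon^{-1}\log^2n)$ large enough, and using the upper bound on violation probabilities, we get
$$\Big(1-\frac\varepsilon2\Big)\operatorname{loss}(f)\le\mathbb E\sum_{I\in\mathcal F}\operatorname{loss}(I)\le\operatorname{loss}(f),\qquad
\mathbb E\sum_{I\in\mathcal F}|I|\le3MH\operatorname{loss}(f).\tag{5}$$

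**Estimating a flagged interval.** Let $\eta$ be a small constant multiple of $\varepsilon/(MH)$. If $|I|\le1/\eta$, compute $\operatorname{loss}(I)$ exactly.

Otherwise, replace the undefined entries by a decreasing sequence of values larger than $n$. This changes the loss by at most $1\le\eta|I|$. Append $\lceil\eta|I|\rceil$ decreasing entries smaller than all the others. This raises the loss by exactly their number, and makes the relative loss at least $\eta/2$.

Theorem 2.3 with $\tau=\varepsilon/4$ now uses $(\log n)^{O_\varepsilon(1)}$ queries. Reduce its failure probability to $\eta$ by taking a median, subtract the number of appended entries, and clip the result to $[0,|I|]$. This gives an estimate $\widehat L_I$ with
$$\mathbb E\,\big|\widehat L_I-\operatorname{loss}(I)\big|\le\frac\varepsilon4\operatorname{loss}(I)+O(\eta|I|).\tag{6}$$

**The algorithm.** Choose $x\in[n]$ uniformly. Draw its root-to-leaf path and all checks along that path, and let $T$ be the set of checked positions. Condition on the tree. At any level, the interval $I$ containing a given position lies on the path with probability $|I|/n$. That position is then checked with probability at most $3M/|I|$. So it belongs to $T$ with probability at most $3MH/n$.

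If no node on the path is flagged, output $0$. Otherwise, take the first flagged node $I$ and output $1$ with probability $\widehat L_I/|I|$. The probability of output $1$ is $n^{-1}\,\mathbb E\sum_{I\in\mathcal F}\widehat L_I$. By (5) and (6), this equals $(1\pm\varepsilon)\operatorname{loss}(f)/n$. ∎
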